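\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Big Time Crystals on an Oscillating Mirror: Ad Infinitum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate bouncing on an oscillating mirror was the first proposed discrete time crystal. Its theory rests on a secular approximation and on finite-time simulations, which leave open whether the crystal can last forever. We prove that it can, in the full Gross-Pitaevskii equation with gravity and a moving hard wall. For high bounces and all but a small fraction of the parameters, every nondegenerate stationary state of the effective time lattice lies close to an exact, normalizable, periodic solution. This gives discrete time crystals of any size, as well as Anderson-localized and edge states in time, that never decay or heat.
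\end{abstract}

\maketitle

{\bf A short history of the bouncing time crystal.} --
Three years after Wilczek introduced time crystals \cite{Wilczek}, Sacha found that attractive atoms bouncing on a mirror of period $T$ can move with period $2T$ \cite{Sacha15}. Proposals for spin chains followed in 2016 \cite{spins}. The bouncing atoms were then predicted to support periods $sT$ with large $s$ \cite{big}, and temporal versions of Anderson localization \cite{Anderson} and of topological edge states \cite{topo}. Hannaford and Sacha surveyed this program in 2022 \cite{HS}. Its basis is the secular approximation \cite{FH,BDZ}, which keeps one nonlinear resonance and replaces the driven system by a static lattice on a ring. In the limit of infinitely many atoms the description is the Gross-Pitaevskii equation (GPE), and in this limit the crystal is expected to live forever \cite{HS}.
\newline

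{\bf Current state of the lifetime problem.} --
The evidence for this expectation covers finite times. Bogoliubov and truncated Wigner calculations find little depletion over thousands of periods \cite{numerics}, and a two-mode model has been followed for $250\,000$ periods \cite{twomode}. In 2023 Giergiel {\it et al.} obtained an everlasting time crystal in a different system, a ring with a rigidly rotating potential, which is exactly static in a rotating frame \cite{ring}. They noted that for the mirror the case of infinitely many atoms and infinite time remained unproven.

The obstacle is that the mirror has no static frame and has infinitely many resonances. Already for one atom, Flatt\'e and Holthaus asked whether tunneling between the resonances spreads a Floquet state over all of them \cite{FH}, and a delocalization transition is predicted for strong driving \cite{BCGS}. The level spacings shrink with energy. In this situation the rigorous results we know give upper bounds on energy growth, for linear equations with bounded perturbations \cite{DLS}. Moreover, however weakly the mirror moves, a fast enough atom exchanges arbitrarily many quanta with it in one bounce.

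Here we construct exact periodic solutions of the full problem. We use a Newton iteration in the manner of Craig, Wayne and Bourgain \cite{CW}, and control small divisors by eigenvalue monotonicity, as Berti and Bolle do \cite{BB}. Such schemes also need off-diagonal decay of a Green function, usually deduced from the sparseness of resonant modes. We deduce it from a Kolmogorov-Arnold-Moser (KAM) circle of the classical bouncing ball. That KAM circles hinder quantum transport \cite{GRR} and carry quantum normal forms \cite{QBNF} is well known. Our contribution is to turn this into an estimate for the Bogoliubov operator with a moving wall, and to solve the nonlinear problem with it.
\newline

{\bf Exact states of big time crystals.} --
In gravitational units the GPE is $i\partial_\tau\Psi=(-\frac12\partial_Z^2+Z+g|\Psi|^2)\Psi$, with $\|\Psi\|=1$ and $\Psi=0$ on the mirror. Let $\Omega$ be the bounce frequency and place the mirror at $Z=\Omega^4V(\Omega\tau)$, where $V$ is any real, smooth, $2\pi$-periodic function. This scaling keeps the depth of the time lattice fixed as the bounce height grows. For an $s:1$ resonance $V$ has period $2\pi/s$, so that $T=2\pi/(s\Omega)$. With $t=\Omega\tau$, $z=\Omega^2Z$ and $\hbar=\Omega^3$, the GPE becomes
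\be
i\hbar\partial_t\psi=\Big(-\frac{\hbar^2}{2}\partial_z^2+z+\frac{\sigma\hbar^2}{\ell}|\psi|^2\Big)\psi,
\qquad z>f(t)=\hbar^2V(t),\qquad \psi(f(t),t)=0 .
\label{gpe}
\ee
Here $\sigma=\pm1$, and the interaction strength is carried by the norm: $g=\sigma\Omega^2\|\psi\|^2/\ell$.

Let $E_n$ and $\phi_n$ be the levels and normalized eigenfunctions of the static linear bouncer $H_0$, with $\phi_n'(0)>0$. We parametrize the frequency by an integer $n_0$ and a detuning $\alpha\in[0,1]$, and the chemical potential by $\nu$:
\be
\frac{\pi^2}{3\hbar}=n_0-\frac14+\alpha,\qquad
\mu=E_{n_0}+\hbar^2\Big(\frac{\alpha^2}{2\pi^2}+\nu\Big),\qquad
\ell=\int\phi_{n_0}^4\,dz\simeq\frac{\ln(1/\hbar)}{2\pi^2}.
\ee
The effective time lattice is the following equation on a ring, for $U(\Theta)=\sum_kU_ke^{-ik\Theta}$:
\be
-\frac{1}{2\pi^2}(i\partial_\Theta-\alpha)^2U+V(\Theta)U+\sigma|U|^2U=\nu U .
\label{eff}
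\ee
A solution $U\neq0$ is {\it nondegenerate} if the kernel of the linearized equation consists only of the phase mode $\mathbb R\,iU$.

\medskip
{\it Theorem.} Let $U(\alpha,\nu)$ be a smooth family of nondegenerate solutions of (\ref{eff}) on a neighborhood of a closed rectangle $I_\alpha\times I_\nu$. For every large $n_0$, remove from $I_\alpha$ a suitable set whose measure tends to zero as $n_0\to\infty$. For each remaining $\alpha$, remove from $I_\nu$ a suitable set of measure at most $\hbar$. For all remaining parameters, Eq.~(\ref{gpe}) has an exact solution of finite energy such that $e^{i\mu t/\hbar}\psi$ is $2\pi$-periodic and
\be
\sup_{t\in\mathbb R}\Big\|e^{i\mu t/\hbar}\psi(t)-\sum_{|k|\le\hbar^{-1/4}}U_k\,\phi_{n_0+k}\,e^{-ikt}\Big\|_{L^2}\longrightarrow0
\qquad(n_0\to\infty),
\label{main}
\ee
uniformly in the parameters. Wave functions are extended by zero below the mirror. As a function of $\nu$, $\|\psi\|^2$ is the restriction of a function that approaches $\sum_k|U_k|^2$ in $C^1$.
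\medskip

No smallness or symmetry of $V$ or $U$ is assumed. We give two applications before the proof.
\newline

{\it Discrete time crystals of any size.}
Fix $s\ge2$ and either sign $\sigma$, and take $V=\Lambda\cos s\Theta$. The effective mass in (\ref{eff}) is negative, so the first band is the highest one. We use the standard properties of a deep Mathieu lattice \cite{DLMF}. As $\Lambda\to\infty$, the $s$ levels of this band lie within $o(1)$ of a number $\nu_\Lambda$ for all $\alpha$, and the gap is of order $\Lambda^{1/2}$. In the variable $\Lambda^{1/4}\Theta$ the Wannier functions approach Gaussians in $H^1$, with diverging separations, and the resolvent off the band is $O(\Lambda^{-1/2})$ from $L^2$ to $H^1$.

Put $\nu=\nu_\Lambda+\sigma\delta$ with $1\le\delta\le2$, and eliminate the other bands by contraction. The equations for the Wannier amplitudes converge, with their derivatives, to $(c|a_j|^2-\delta)a_j=0$, where $c>0$. The one-site solution $a=(\sqrt{\delta/c},0,\dots,0)$ is nondegenerate, because its linearization has eigenvalues $2\delta$ and $-\delta$ apart from the phase mode. As in the anticontinuum method \cite{MA}, the implicit function theorem gives a nondegenerate family $U$ at a fixed large $\Lambda$. It is concentrated on one site, and $\partial_\nu\sum|U_k|^2\ne0$. These properties persist for every smooth $2\pi/s$-periodic $V$ that is uniformly close to $\Lambda\cos s\Theta$.

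Now apply the theorem. Its proof gives (\ref{main}) also in a norm that controls $z\psi$. Since $\la\phi_n,z\phi_{n+1}\ra=-\hbar^2/(E_{n+1}-E_n)^2\to-1$ near $n_0$, the first harmonic of $\la\psi,z\psi\ra$ tends to $-\sum_k\overline{U_k}U_{k+1}$. This is not zero, because $|U|^2$ is concentrated near one point. Hence {\it the density has minimal period exactly $sT$, for all time.} The $s$ translates of the solution by multiples of $T$ are nearly orthogonal. The last statement of the theorem lets us change variables from $\nu$ to $g$. The conclusion therefore holds for a fraction tending to one of all detunings and of all values of $g\ell/\Omega^2$ in a fixed interval. Neither the waveform nor the interaction strength has to be tuned to a special value.
\newline

{\it Anderson-localized and edge states in time.}
Let $U_{\rm lin}$ be a simple eigenstate of the linear part of (\ref{eff}). A branch $U=aU_{\rm lin}+O(a^3)$ bifurcates from it. For small $a>0$ the branch is nondegenerate: the amplitude mode has eigenvalue $2\sigma a^2\int|U_{\rm lin}|^4d\Theta/2\pi+O(a^4)$, and the linearization stays invertible on the other eigenstates. Since $V$ is arbitrary, this covers the localized states of a disordered time lattice \cite{Anderson} and the edge states of a topological one \cite{topo}, whenever their levels are simple. Each is approximated as closely as desired, for all time, by exact solutions with weak interactions.
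\newline

{\bf Beyond the secular approximation.} --
We now prove the theorem. We first solve the equation to all orders in $\hbar$ near the resonance. Two lemmas then control the linearized operator at all energies, and an iteration removes the remaining error. Constants $C,c>0$ do not depend on $\hbar$, on $(\alpha,\nu)$ or on the cutoff $N$ introduced below.
\newline

{\it Fixing the mirror.}
Choose a smooth $\zeta(x)$ equal to $1$ near $0$ and to $0$ for $x\ge1$. Set $z=x+f\zeta$, $J=1+f\zeta'$, $u=J^{1/2}e^{i\mu t/\hbar}\psi$ and $p=-i\hbar\partial_x$. On $x>0$, with the Dirichlet condition, the linear Hamiltonian becomes
\be
\tfrac12(J^{-1/2}pJ^{-1/2})^2+x+f\zeta-\tfrac12\{\dot f\zeta/J,\,p\}=H_0+\hbar^2Q(t),
\ee
where the braces denote an anticommutator. The operator $Q$ is symmetric and of second order in $p$. Its coefficients are uniformly smooth and vanish for $x\ge1$.

We write $u=\sum_ku_k(x)e^{-ikt}$, $\epsilon_k=\mu+\hbar k$ and $e_k=\phi_{n_0+k}e^{-ikt}$, and let $\Pi_N$ keep the harmonics $|k|\le N$. Norms and scalar products include the average over $t$. The norm $\|u\|_*=\|u\|+\|H_0u\|$ controls $p^2u$ and $xu$, and $\sup|u_k|\le C\hbar^{-1/2}\|u_k\|_*$.

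After subdividing the rectangle and changing the phase of $U$, we may assume $U_{k_0}>0$ for a fixed $k_0$. We shall solve $F(u)=0$, where
\be
F(u)=\hbar^{-2}(H_0-\mu-i\hbar\partial_t)u+Qu+\frac{\sigma}{\ell J}|u|^2u+i\im\la e_{k_0},u\ra\,e_{k_0}.
\label{F}
\ee
The last term only fixes the phase. Indeed, $\re\la iu,F(u)\ra=\im\la e_{k_0},u\ra\re\la e_{k_0},u\ra$, so this term vanishes on any solution with $\re\la e_{k_0},u\ra\ne0$. The same holds for the truncated equations $\Pi_NF(u)=0$, $u=\Pi_Nu$. Adding the corresponding term to (\ref{eff}) makes its linearization at $U$ invertible. We put $L_N(u)=\Pi_NF'(u)\Pi_N$. This real-linear operator is self-adjoint for $\re\la\cdot,\cdot\ra$ and has discrete spectrum.
\newline

{\it The resonant states.}
The $\phi_n$ are shifted Airy functions, with $\phi_n'(0)=\sqrt2/\hbar$. For $E_n$ near $\pi^2/2$, the Airy asymptotics \cite{DLMF} give
\be
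\frac{(2E_n)^{3/2}}{3\pi}=\hbar\big(n-\tfrac14\big)+O(\hbar^2),\qquad
\phi_n^2\le C\big(|x-E_n|+\hbar^{2/3}\big)^{-1/2},\qquad|\hbar\phi_n'|\le C,
\label{airy}
\ee
with exponential decay beyond the turning point. For fixed indices we have three limits:
\be
d_k\equiv\frac{E_{n_0+k}-\epsilon_k}{\hbar^2}\to-\frac{(k-\alpha)^2}{2\pi^2}-\nu,\qquad
\la e_k,Qe_{k'}\ra\to V_{k-k'},\qquad
\frac1\ell\int\prod_{j=1}^4\phi_{n_0+k_j}\,dx\to1 ,
\label{limits}
\ee
the last one for $k_1+k_2=k_3+k_4$. They are the coefficients of (\ref{eff}).

The first limit follows from the expansion of the Airy zeros. Also $d_k\le C-ck^2$ when $\hbar|k|$ is small. For the second, put $K=\zeta\partial_x+\zeta'/2$, so that $Q=V[K,H_0]+i\hbar\dot VK+O(\hbar^2)$. With $n=n_0+k$ and $n'=n_0+k'$, integration by parts gives
\[
\la e_k,Qe_{k'}\ra=V_{k-k'}\Big[\tfrac12\hbar^2\phi_n'(0)\phi_{n'}'(0)+\big(E_{n'}-E_n+\hbar(k-k')\big)\la\phi_n,K\phi_{n'}\ra\Big]+O(\hbar^2),
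\]
and the bracket is $1+O(\hbar)$. For the third, $(-1)^k\phi_{n_0+k}$ differs from $\phi_{n_0}$ by a shift $O(\hbar)$ and a factor $1+O(\hbar)$. Their difference is thus $O(1)$ in $L^4$, while $\ell\to\infty$.

Consider the equation truncated at $|k|\le\hbar^{-1/4}$. Write $u_k=\gamma_k\phi_{n_0+k}+u_k^\perp$ and, for fixed $r\ge1$, use the norm
\[
\sum_k(1+|k|)^r\big(|\gamma_k|+\hbar^{-1/2}\|u_k^\perp\|_*\big).
\]
On bounded sets the cubic term is $O(\hbar^{-1/3})$ in the correspondingly weighted $L^2$ norm. All levels other than $E_{n_0+k}$ are at least $\hbar/2$ away from $\epsilon_k$. So the equation for $u^\perp$ is a fixed-point equation whose right side is $O(\hbar^{-1/2}\cdot\hbar\cdot\hbar^{-1/3})=O(\hbar^{1/6})$, with its derivatives.

We put the equation for $\gamma_k$ in fixed-point form by dividing by $d_k-C$, with $C$ large, which gains two powers of $k$. In this equation $u^\perp$ contributes $o(1)$, since its $L^4$ norm is $O(\hbar^{1/4})$. The matrix elements of $Q$ and of the cubic term are uniformly bounded, and those of $Q$ decay rapidly in $k-k'$. High input modes are small in the weight $r-1$, and high output modes are small because of the gain. By (\ref{limits}), the fixed-point map therefore converges in $C^1$ on bounded sets to that of (\ref{eff}).

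The implicit function theorem now gives a solution $u^{(0)}(\nu)$ that converges to $(U,0)$ together with its $\nu$ derivative, and has a bounded second derivative. For every $r$ and small $\hbar$,
\be
\|F(u^{(0)})\|\le C_r\hbar^{r/4-1/3},\qquad
|u^{(0)}|^2+|\partial_\nu u^{(0)}|^2\le C\rho(x),\qquad
\rho=1+\big(|x-\tfrac{\pi^2}{2}|+\hbar^{2/3}\big)^{-1/2}.
\label{start}
\ee

{\it Distant resonances.}
Levels far from $n_0$ can be resonant by accident. We show that they cross the resonance at a definite speed as $\nu$ varies.

\medskip
{\it Lemma 1.} Outside a set of $\alpha$ of measure $o(1)$, the following holds for large $n_0$. Let $N\ge\hbar^{-2}$, and let $u(\nu)$ be a smooth family with $|u-u^{(0)}|+|\partial_\nu(u-u^{(0)})|\le\hbar$ pointwise. Then $\|L_N(u)^{-1}\|\le N^4$ outside a set of $\nu$ of measure at most $4/N$.
\medskip

{\it Proof.} Put $R=\ln\ell$. Call $k$ {\it near} if $\hbar|k|\le R^{-2}$, and {\it far} otherwise. We keep those $\alpha$ for which, for all $\nu$,
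\be
|E_n-\epsilon_k|\ge R\hbar^2\qquad\text{for all near $k$ and all }n\ne n_0+k.
\label{nonres}
\ee
Let $G(y)=[(\pi^2+2y)^{3/2}-\pi^3]/(3\pi)-y\simeq y^2/(2\pi^2)$. By (\ref{airy}), a violation of (\ref{nonres}) puts $G(\hbar(k-\alpha))/\hbar$ within $CR\hbar$ of an integer $m$ with $1\le m\le C/(\hbar R^4)$. The derivative of this quantity in $\alpha$, and its increment in $k$, both have size $\hbar|k|$. For each $m$ there are thus $O(1)$ relevant values $|k|\asymp\sqrt{m/\hbar}$, and each removes measure $CR/|k|$. The total is $O(1/R)$.

We claim that normalized eigenvectors $w$ of $L_N$ with eigenvalue in $[-\hbar,\hbar]$ satisfy, uniformly,
\be
\ell^{-1}\la w,\rho w\ra\to0 .
\label{noconc}
\ee
Write the eigenvalue equation as $(H_0-\epsilon_k)w_k=\hbar^2y_k$, where $\|y+\Pi_NQw\|\le C\hbar^{-1/3}$. Dividing by $1+\hbar|k|$ and absorbing $\hbar^2Q$ gives $\sum_k(1+\hbar|k|)^{-2}\|w_k\|_*^2\le C$. So the near harmonics of $Qw$ have bounded total norm.

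For far $k$, work on the interval $|x-\pi^2/2|\le R^{-2}/2$. There $Q=0$ and $|\epsilon_k-x|\ge R^{-2}/4$. On its middle half,
\[
\sup|w_k|^2\le CR^4\big(\|w_k\|^2+\hbar^2\|y_k\|^2\big),
\]
with norms taken over the interval. For $\epsilon_k>x$ this follows from Gronwall's inequality for $|\hbar w_k'|^2+2(\epsilon_k-x)|w_k|^2$. For $\epsilon_k<x$ it follows by pairing the equation with $w_k$ times a squared cutoff. Outside the middle half $\rho\le CR$. Hence far harmonics contribute $O(R^4)=o(\ell)$ to $\la w,\rho w\ra$.

For near $k$, write $w_k=\gamma_k\phi_{n(k)}+w_k^\perp$, where $E_{n(k)}$ is the level closest to $\epsilon_k$. Then $\|w^\perp\|_*\le C\hbar^{2/3}$, and $\int\rho\,\phi_{n(k)}^2\le C\ell$ by (\ref{airy}). Therefore
\be
\ell^{-1}\la w,\rho w\ra\le C\sum|\gamma_k|^2+o(1).
\label{gam}
\ee
Project the equation on the $\phi_{n(k)}$, and bound the interaction terms by the Cauchy-Schwarz inequality with weight $\rho/\ell$. This gives $\sum\hbar^{-4}|E_{n(k)}-\epsilon_k|^2|\gamma_k|^2\le C$. By (\ref{nonres}), $\hbar^{-2}|E_{n(k)}-\epsilon_k|\ge\min(R,ck^2-C)$. Along any sequence $n_0\to\infty$, a subsequence of $(\gamma,\alpha,\nu)$ therefore converges, with $\gamma$ converging in norm. The same Cauchy-Schwarz bound and the smoothness of $Q$ show that $w^\perp$ and the far harmonics drop out of each fixed row of the equation. By (\ref{limits}), the limit of $\gamma$ solves the phase-fixed linearization of (\ref{eff}), so it is zero. Now (\ref{gam}) proves (\ref{noconc}).

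For these eigenvectors, $\re\la w,\partial_\nu L_Nw\ra=-1+O(\ell^{-1}\la w,\rho w\ra)\le-\frac12$. Each ordered eigenvalue thus lies in $[-N^{-4},N^{-4}]$ on a set of measure at most $4N^{-4}$. Since $L_N\ge\hbar^{-2}(H_0/2-C\hbar N)$, only the first $N^3$ eigenvalues can do so. $\square$
\newline

{\it A KAM barrier.}
The next lemma says that a source at low harmonics has almost no effect at high harmonics. Derivatives $\partial^\beta$ are taken in $(x,t)$.

\medskip
{\it Lemma 2.} There is an integer $n_*$ such that for every $C_0$ there is $C_1$ with the following property for small $\hbar$. Suppose that $|\partial^\beta u|\le\hbar^{-C_0}(1+x)^{-n_*}$ for $|\beta|\le n_*$, that $N\ge\hbar^{-C_1}$, and that $\|L_N(u)^{-1}\|\le2N^4$. Then for every $\xi$,
\be
\|(1-\Pi_{N/4})L_N^{-1}\Pi_{N/100}\,\xi\|_*\le N^{-10}\|\xi\| .
\label{barrier}
\ee

{\it Proof.} We call an error {\it negligible}, and write $\approx$, if it can be made smaller than any prescribed power of $1/N$ by taking enough terms in the expansions below and $n_*$ large enough. Only one finite order is needed in the end. All constants in these expansions are polynomial in $1/\hbar$, and are absorbed by choosing $C_1$ last.

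Let $w=L_N^{-1}\Pi_{N/100}\xi$ with $\|\xi\|=1$, so that $\|w\|_*\le N^6$. At harmonics $N/100<k\le N$, the pair ${\bf w}=(w,\bar w)$ solves the complex-linear Bogoliubov system ${\bf L}{\bf w}=0$. In the coordinate $z$, and without the factor $J^{1/2}$, this system reads
\be
(\mathcal D-\mu-i\hbar\partial_t)w_1+W_2w_2=0,\qquad
(\mathcal D-\mu+i\hbar\partial_t)w_2+\overline{W_2}w_1=0 .
\label{bog}
\ee
Here $\mathcal D=-\frac12\hbar^2\partial_z^2+z+W_1$, $W_1=2\sigma\hbar^2|u|^2/(\ell J)$ and $W_2=\sigma\hbar^2u^2/(\ell J)$. We shall cut off the high-frequency part of ${\bf w}$ in such a way that it is itself almost a solution.

(i) {\it Fast solutions.} For $k\in\mathcal W=[N/50,N/5]$ put $v_k=\sqrt{2\epsilon_k}$ and $\theta_k=v_k^3/(3\hbar)-\pi/4$. Let $X=N^{1/8}$. For $z\le X$ insert
\[
\sum_\pm e^{\pm i\theta_k-ikt\mp iv_kz/\hbar}\sum_jv_k^{-j}(a_j^\pm,b_j^\pm),\qquad a_0=1,\quad b_0=b_1=0,
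\]
into (\ref{bog}). This gives recursions independent of $k$:
\begin{align*}
\pm i\hbar\partial_za_{j+1}+(\mathcal D-i\hbar\partial_t)a_j+W_2b_j&=0,\\
b_{j+2}\pm i\hbar\partial_zb_{j+1}+(\mathcal D-2\mu+i\hbar\partial_t)b_j+\overline{W_2}a_j&=0 .
\end{align*}
For $W_1=W_2=0$, the decaying Airy solution $A_k(z)e^{-ikt}$ has such an expansion, with $a_j$ a polynomial in $z$ of degree at most $2j$. Choose the integration constants so that the $a_j$ approach these polynomials as $z\to\infty$. We can then join the truncated series to $(A_ke^{-ikt},0)$ on $[X/2,X]$ with negligible error.

To cancel the second component on the mirror, add similar series with the prefactors $e^{\pm i\theta_k-ikt\mp iv_kf/\hbar-v_k(z-f)/\hbar}$, cut off at $z-f=1$. Their first components are determined algebraically. Their second components solve first-order equations with the operator $\hbar\partial_z+(i\pm1)\dot f$ and prescribed values at $z=f$. They remain polynomially bounded because $\dot f=O(\hbar^2)$.

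Returning to the coordinate $x$, we obtain ${\bf\Phi}_k$ with ${\bf L}{\bf\Phi}_k\approx0$, whose harmonics outside $k\pm N^{3/4}$ are negligible. The boundary value of $\sum c_k{\bf\Phi}_k$ is $(Bc,0)$, where
\be
Bc=\sum_kc_ke^{-ikt}\sum_\pm e^{\pm i\theta_k\mp iv_kf(t)/\hbar}\Big(1+\sum_{j\ge1}v_k^{-j}q_j^\pm(t)\Big).
\label{B}
\ee

(ii) {\it Representation of ${\bf w}$.} For $x\ge X$ the potentials $W_1,W_2$ are negligible. Variation of constants gives $w_k\approx c_kA_k$ there for $k\in\mathcal W$, with polynomially bounded $c_k$. The second component is evanescent, and so is negligible for $x\ge2X$. Thus ${\bf\Delta}={\bf w}-\sum_{\mathcal W}c_k{\bf\Phi}_k$ has negligible harmonics in $\mathcal W$ for $x\ge2X$. We propagate this fact down to the mirror.

Put $\hat E=\mu+i\hbar\partial_t$ and $v=\sqrt{\hbar N}$. Let $\chi,\chi_1$ be smooth cutoffs in $k/N$, supported in $\mathcal W$, with $\chi_1=1$ near the support of $\chi$. Define $\mathcal M(\chi)=\|\chi{\bf\Delta}\|+v^{-1}\|\chi\hbar{\bf\Delta}'\|$, with norms over $0<x<2X$. The function $y=\chi\Delta_1$ obeys
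\[
\hbar^2y''+2J^2\hat Ey+O(\hbar^2)\,\hbar y'=y_0,\qquad
\|y_0\|\le\hbar^{-C}X\mathcal M(\chi_1)+\text{negligible}.
\]
Here the first-order term is supported in $x\le1$, and we used that $[\chi,J^2]\hat E$ is bounded. The energy
\[
\mathcal E(x)=\|\hbar y'\|_t^2+2\re\la y,J^2\hat Ey\ra_t
\]
is comparable to $\|\hbar y'\|_t^2+v^2\|y\|_t^2$. It satisfies $|\mathcal E'|\le C1_{x\le1}\mathcal E+C\hbar^{-1}\mathcal E^{1/2}\|y_0\|_t$. Integrate this inward from $2X$. The equation for $\chi\Delta_2$ is coercive, with lower bound $c(p^2+v^2)$, and has negligible boundary data. Together these estimates give
\[
\mathcal M(\chi)\le\hbar^{-C}X^2v^{-1}\mathcal M(\chi_1)+\text{negligible}\le N^{-1/8}\mathcal M(\chi_1)+\text{negligible}.
\]
Iterating over finitely many nested cutoffs shows that ${\bf\Delta}$ is negligible at the harmonics in $\mathcal W'=[N/40,N/6]$. By the equation, so are its first two $x$ derivatives near the mirror. Since ${\bf w}$ vanishes there, $Bc$ is negligible at the harmonics in $\mathcal W'$.

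(iii) {\it The invariant circle.} Choose a real $k_*=N/10+o(N)$ for which $v_*=\sqrt{2\epsilon_{k_*}}\in2\pi\mathbb Z$. Put $h=\hbar/v_*$ and $\eta=h(k-k_*)$. For bounded $\eta$,
\[
v_k=v_*+\eta+O(v_*^{-1}),\qquad
\theta_k=\text{const}+v_*k+\frac{\eta^2}{2h}-\frac{\eta^3}{6\hbar}+O(h/\hbar^2).
\]
Identify $c$ with $\sum c_ke^{-ikt}$. For $|\eta|\le3$, Eq.~(\ref{B}) becomes
\be
B=B_++B_-,\qquad B_\pm=e^{\mp if/h}\,q_\pm(t,\hat\eta;h)\,e^{\pm i\hat\eta^2/2h}.
\ee
The symbols $q_\pm$ have expansions in $h$. Their leading terms are $e^{\mp i(\eta f+\eta^3/6)/\hbar}$, up to constant phases. The interactions enter only the higher terms. With $h$ as Planck constant, $B_\pm$ quantize the exact area-preserving maps
\[
\kappa_\pm(t,\eta)=\big(t\pm\eta,\ \eta\pm\dot f(t\pm\eta)\big).
\]
The classical bounce map $\kappa_-^{-1}\kappa_+$ is within $O(\hbar^2)$ of the twist $(t,\eta)\mapsto(t+2\eta,\eta)$.

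Fix $\varpi\in(0,1)$ with $\varpi/\pi$ Diophantine. By Moser's twist theorem \cite{Moser}, for small $\hbar$ the bounce map has a smooth invariant graph $\eta=S'(t)$, with a smooth angle $\vartheta(t)$ that advances by $2\varpi$. As $\hbar\to0$, $S'\to\varpi$ and $\vartheta\to t$ with any fixed number of derivatives. Both $\kappa_\pm$ map this graph to the same graph $\eta=S_1'(t)$. Choose an angle $\vartheta_1$ on it so that $\kappa_\pm$ act as shifts by $\pm\varpi$. By exactness, $S'$ and $S_1'$ have the same mean $\eta_0$.

Define $(\mathcal Ta)(t)=e^{-ik_*t-iS(t)/h}a(\vartheta(t))$, and define $\mathcal T_1$ in the same way from $S_1,\vartheta_1$. Both map the modes $e^{-im\vartheta}$ to periodic functions, where $m$ runs over one shifted copy of $\mathbb Z$. Let $\tilde B_\pm=\mathcal T_1^{-1}B_\pm\mathcal T$. For $|hm|\le1$, stationary phase shows that $B_\pm\mathcal Te^{-im\vartheta}$ is a WKB state. Its phase is the unique stationary value in $t'$ of
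\[
S(t')+hm\,\vartheta(t')\pm\tfrac12(t-t')^2\pm f(t).
\]
At $hm=0$ this value is $S_1(t)$ plus a constant, and its derivative in $hm$ is $\vartheta_1(t)\mp\varpi$. Hence
\be
\tilde B_\pm e^{-im\vartheta}\approx e^{-im(\vartheta\mp\varpi)-ihm^2G_\pm(\vartheta,hm)}\,r_\pm(\vartheta,hm;h).
\label{wkb}
\ee
Here $\partial_\vartheta G_\pm\to0$ as $\hbar\to0$. The amplitudes $r_\pm$ have expansions in $h$. Their leading terms are exponentials of periodic functions whose real parts are uniformly smooth.

(iv) {\it Cutting along the circle.} Expand (\ref{wkb}) in $h$ at fixed $m$. The coefficient of $h^j$ is a polynomial in $m$ of degree at most $2j$. So $\tilde B_\pm$ are formal series of differential operators, composed with shifts. In particular,
\[
\tilde B_-^{-1}\tilde B_+=\big(e^{g_0(\vartheta)}+hD_1+h^2D_2+\cdots\big)\,e^{-2\varpi\partial_\vartheta}
\]
with differential operators $D_j$. By the Diophantine condition, the equation $b(\vartheta)-b(\vartheta-2\varpi)=a(\vartheta)-\la a\ra$ is solvable with a finite loss of derivatives, where $\la a\ra$ is the mean. Conjugation by a function $e^b$ therefore makes $g_0$ constant. Successive conjugations by $1+h^j\times(\text{differential operator})$ then make all coefficients of the $D_j$ constant. Call the total conjugation $\mathcal C$.

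The projector $P$ on $m>0$ commutes with operators that have constant coefficients. Thus the formal series
\[
Y=\mathcal CP\mathcal C^{-1},\qquad Y_1=\tilde B_+Y\tilde B_+^{-1}=\tilde B_-Y\tilde B_-^{-1}
\]
are well defined. The commutator of $P$ with a differential operator has matrix elements that decay in $|m|+|m'|$, to any order allowed by $n_*$. The same holds for every coefficient of $Y-P$ and $Y_1-P$. After truncating the series we have
\be
\tilde B_\pm Ye^{-im\vartheta}\approx Y_1\tilde B_\pm e^{-im\vartheta},\qquad|hm|\le1 .
\label{inter}
\ee
For $|m|\le h^{-1/4}$ this is the formal identity, because the expansion proceeds in powers of $hm^2$. For larger $|m|$, integration by parts in (\ref{wkb}) shows that the modes $m'$ with $|m'-m|>|m|/2$ are negligible. On the remaining modes $Y\approx Y_1\approx P$, and $m'$ has the sign of $m$.

Split $c=c^{\rm low}+c^{\rm mid}+c^{\rm high}$ at $\eta=\eta_0\mp\frac12$, and put $c^+=c^{\rm high}+\mathcal TY\mathcal T^{-1}c^{\rm mid}$. Let $\mathcal Y=\mathcal T_1Y_1\mathcal T_1^{-1}$. Nonstationary phase gives three facts, each up to negligible errors. First, $\mathcal T^{-1}c^{\rm mid}$ has $|hm|\le1$. Second, $B$ changes $\eta$ by $o(1)$. Third, $\mathcal Y$ is the identity on $\eta>\eta_0+\frac13$ and zero on $\eta<\eta_0-\frac13$. With (\ref{inter}) we obtain
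\be
Bc^+\approx\mathcal YBc\approx\Pi_>Bc ,
\label{cut}
\ee
where $\Pi_>$ keeps $k>k_*$. The last step uses that $Bc$ is negligible in $\mathcal W'$.

(v) {\it Conclusion.} Set ${\bf y}=\Pi_>{\bf\Delta}+\sum c_k^+{\bf\Phi}_k$. Its boundary value is negligible by (\ref{cut}). Since ${\bf\Delta}$ is negligible in $\mathcal W'$, we have $[{\bf L},\Pi_>]{\bf\Delta}\approx0$, and hence $\Pi_N{\bf L}{\bf y}\approx0$. Also ${\bf y}\approx{\bf w}$ for $k\ge N/4$, and ${\bf y}\approx0$ for $k\le N/100$.

After a negligible correction, the function $y=y_1+\overline{y_2}$ lies in the domain of $L_N$. It satisfies $L_Ny\approx0$, and $y\approx w$ for $|k|\ge N/4$. The polynomial bound on $L_N^{-1}$ gives $\|y\|_*\approx0$, which proves (\ref{barrier}). $\square$
\newline

{\it Iteration.}
We need one crude regularity bound. Let $u$ solve the equation truncated at $N\ge\hbar^{-1/4}$, with $\|u\|_*\le C$, $|u|^2\le C\rho$ and a vanishing phase-fixing term. This equation is a system of ordinary differential equations in $x$, with invertible leading coefficient $\Pi_NJ^{-2}\Pi_N$. For $x\ge N$ it implies $\partial_x^2\|u\|_t^2\ge\|u\|_t^2$, so $u$ decays exponentially there. Differentiating the equation gives
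\be
|\partial^\beta u|\le N^{C(j)}(1+x)^{-j},\qquad|\beta|\le j ,
\label{reg}
\ee
where $C(j)$ depends only on $j$.

Choose the constants in the following order. Take $n_*$ from Lemma 2. By (\ref{reg}), choose $C_0$ so that $u^{(0)}$ satisfies the hypothesis of that lemma with a factor $2$ to spare, and take the corresponding $C_1\ge4$. Fix $M$ large in terms of $n_*$, and put $N_j=400^j\lceil\hbar^{-C_1}\rceil$. Choose $r$ in (\ref{start}) so that $\|F(u^{(0)})\|\le N_0^{-M}$. Finally take $\hbar$ small.

Fix $\alpha$ as in Lemma 1 and let $\mathcal G_0=I_\nu$. We construct smooth families $u^{(j)}=\Pi_{N_j}u^{(j)}$ and decreasing closed sets $\mathcal G_j$ with two properties.

(a) Within distance $N_j^{-6}/2$ of $\mathcal G_j$, $u^{(j)}$ solves its truncated equation and $\|F(u^{(j)})\|\le N_j^{-M}$.

(b) For all $\nu$, the increment $u^{(j)}-u^{(j-1)}$ and its $\nu$ derivative are at most $N_j^{-3}$ in $\|\cdot\|_*$. The increment is also at most $N_j^{-1}$ in the weighted $C^{n_*}$ norm of Lemma 2.

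Since $\sup|w|\le N\|w\|_*$ for $w=\Pi_Nw$, property (b) preserves the hypotheses on $u$ in both lemmas.

At step $j$ write $N=N_j$ and $L=L_N(u^{(j-1)})$. Let $\mathcal G_j$ be the part of $\mathcal G_{j-1}$ where $\|L^{-1}\|\le N^4$. As $\|\partial_\nu L\|\le N$, on the $N^{-6}$-neighborhood of $\mathcal G_j$ we have $\|L^{-1}\|\le2N^4$, and so $\|L^{-1}\xi\|_*\le N^6\|\xi\|$. There the truncated equation for $u^{(j-1)}+w$ reads
\be
w=-L^{-1}\Pi_N\big[F(u^{(j-1)})+\mathcal R(w)\big],\qquad\|\mathcal R(w)\|\le N^2\|w\|_*^2 .
\label{newton}
\ee
By contraction it has a solution with $\|w\|_*\le N^{7-M}$. Put $u^{(j)}=u^{(j-1)}+\chi(\nu)w$, where $\chi$ is supported in this neighborhood, equals $1$ on the neighborhood of half the radius, and has $|\chi'|\le CN^6$.

The function $w$ is a difference of two solutions of truncated equations. Its derivatives in $(x,t)$ obey (\ref{reg}), and differentiating those equations gives $\|\partial_\nu^2w\|_*\le N^C$. These exponents do not depend on $M$. Interpolation with $\|w\|_*\le N^{7-M}$ therefore proves (b) for large $M$.

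For (a), note that $Q$ and $J$ are smooth and the nonlinearity is cubic. Thus $F(u^{(j-1)})$ is confined to $|k|\le4N_{j-1}=N/100$, up to $O(N^{-\infty})$. Lemma 2 and (\ref{newton}) give, where $\chi=1$,
\[
\|(1-\Pi_{N/4})u^{(j)}\|_*\le N^{-10}\,400^MN^{-M}+N^{22-2M}+O(N^{-\infty})\le N^{-M-8}.
\]
The residual $F(u^{(j)})$ contains only harmonics $|k|>N$. The part $\Pi_{N/4}u^{(j)}$ contributes $O(N^{-\infty})$ to them, and the tail contributes at most $N\cdot N^{-M-8}$. This proves (a) and closes the induction.

By Lemma 1 the removed values of $\nu$ have measure at most $\sum_j4/N_j\le\hbar$. By (b), the $u^{(j)}$ converge to a function $u$ that is $C^1$ in $t$ with values in the domain of $H_0$, and is also $C^1$ in $\nu$. On $\bigcap_j\mathcal G_j$ it satisfies $F(u)=0$. Its distance from $u^{(0)}$, with one $\nu$ derivative, tends to zero. In particular $\re\la e_{k_0},u\ra>0$, so the phase-fixing term vanishes and $u$ gives a solution of (\ref{gpe}). The change from $x$ to $z$ is unitary and alters $u$ by $O(\hbar)$ in $L^2$. Equation (\ref{main}) and the statement about the norm now follow from the convergence of $u^{(0)}$. This proves the theorem. $\square$
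\newline

{\bf Summary.} --
We have shown that, for most parameters, the nondegenerate states of a time lattice survive all the terms that the secular approximation discards. In particular, the mean-field equation of the first proposed discrete time crystal has exact solutions of every period $sT$, for either sign of the interaction and for an open set of mirror waveforms. They absorb no net energy from the drive.

The result concerns existence and persistence under changes of the drive. It does not establish infinite-time stability against perturbations of the initial state, and it says nothing about the removed parameters or about a finite number of atoms. The threshold on $n_0$ is not explicit. A natural next step is to apply the barrier estimate at all Bogoliubov frequencies, in order to decide the linear stability of these states.

\begin{thebibliography}{99}
\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. {\bf 109}, 160401 (2012).
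\bibitem{Sacha15} K. Sacha, Phys. Rev. A {\bf 91}, 033617 (2015).
\bibitem{spins} V. Khemani, A. Lazarides, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. {\bf 116}, 250401 (2016); D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. {\bf 117}, 090402 (2016).
\bibitem{big} K. Giergiel, A. Kosior, P. Hannaford, and K. Sacha, Phys. Rev. A {\bf 98}, 013613 (2018); K. Giergiel {\it et al.}, New J. Phys. {\bf 22}, 085004 (2020).
\bibitem{Anderson} K. Sacha, Sci. Rep. {\bf 5}, 10787 (2015).
\bibitem{topo} K. Giergiel, A. Dauphin, M. Lewenstein, J. Zakrzewski, and K. Sacha, New J. Phys. {\bf 21}, 052003 (2019).
\bibitem{HS} P. Hannaford and K. Sacha, {\it A Decade of Time Crystals: Quo Vadis?}, arXiv:2204.06381.
\bibitem{FH} M. E. Flatt\'e and M. Holthaus, Ann. Phys. (N.Y.) {\bf 245}, 113 (1996), arXiv:cond-mat/9506001.
\bibitem{BDZ} A. Buchleitner, D. Delande, and J. Zakrzewski, Phys. Rep. {\bf 368}, 409 (2002).
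\bibitem{numerics} A. Kuro\'s {\it et al.}, arXiv:2004.14982; J. Wang, P. Hannaford, and B. J. Dalton, arXiv:2011.14783.
\bibitem{twomode} J. Wang, K. Sacha, P. Hannaford, and B. J. Dalton, arXiv:2106.02219.
\bibitem{ring} K. Giergiel, J. Wang, B. J. Dalton, P. Hannaford, and K. Sacha, {\it Discrete Time Crystals with Absolute Stability}, arXiv:2305.08925.
\bibitem{BCGS} F. Benvenuto, G. Casati, I. Guarneri, and D. L. Shepelyansky, Z. Phys. B {\bf 84}, 159 (1991).
\bibitem{DLS} P. Duclos, O. Lev, and P. \v{S}\v{t}ov\'{\i}\v{c}ek, arXiv:0710.2331.
\bibitem{CW} W. Craig and C. E. Wayne, Commun. Pure Appl. Math. {\bf 46}, 1409 (1993); J. Bourgain, Geom. Funct. Anal. {\bf 5}, 629 (1995).
\bibitem{BB} M. Berti and P. Bolle, J. Eur. Math. Soc. {\bf 15}, 229 (2013).
\bibitem{GRR} T. Geisel, G. Radons, and J. Rubner, Phys. Rev. Lett. {\bf 57}, 2883 (1986).
\bibitem{QBNF} Y. Colin de Verdi\`ere, Invent. Math. {\bf 43}, 15 (1977); G. Popov, Ann. Henri Poincar\'e {\bf 1}, 249 (2000).
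\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Secs. 9.7, 9.9 and 28.8.
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{Moser} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1 (1962); M. R. Herman, Ast\'erisque {\bf 103--104} (1983).
\end{thebibliography}

\end{document}
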